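\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hs}{$V\cup_S W$}
\title{Stabilizing Heegaard splittings of Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every genus $g$ Heegaard splitting of a closed orientable 3-manifold becomes an amalgamation along any given separating incompressible torus after at most $2g-1$ stabilizations. Nothing is assumed about how the splitting meets the torus, or about the JSJ decomposition. In an irreducible manifold we also obtain the bound $2g-2+24(h-1)$ for a surface of genus $h\ge2$, and $2g-1+2t$ for a union of $t$ tori. These two bounds are sharp up to an additive constant for $h=2$ and for $t=2$. It follows that gluing along an incompressible surface can lower Heegaard genus by a factor of three and, asymptotically, by no more.
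\end{abstract}

\maketitle

\section{Introduction}

An amalgamation along an incompressible surface $F$ is a Heegaard splitting assembled from splittings of the two sides of $F$. Every splitting becomes an amalgamation after enough stabilizations, and Derby-Talbot asked how many are needed. He proved in \cite{DT1} that $k$ suffice when $F$ is a separating torus meeting one handlebody in $k$ annuli. He deduced the bound $4g-4$ for a genus $g$ splitting in such a position, provided that the manifold is irreducible and the torus is canonical in its JSJ decomposition. For a general surface meeting the splitting surface in $k$ curves he later obtained the bound $k-\chi(F)$ \cite{DT2}. In the other direction, Schultens and Weidmann \cite{SW} constructed tori for which $g$ stabilizations are necessary.

The question is tied to the degeneration of Heegaard genus. Suppose that $M=N_0\cup_F N_1$, where $F$ has genus $h$. Johannson \cite{Joh} proved that $g(N_0)+g(N_1)\le 5g(M)+2h$ if the $N_i$ contain no essential annuli or tori. Schultens \cite{Sc2} proved a general inequality with the same coefficient $5$ and an extra term counting essential annuli. The coefficient can be lowered to $2$ when the $N_i$ are small \cite{BSS}, and the examples in \cite{SW} show that it cannot be less than $2$ in general.

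Our main result removes the hypotheses on the splitting and on the torus from the bound $4g-4$, and roughly halves it.

\begin{theorem}\label{torus}
Let $T$ be a separating incompressible torus in a closed orientable 3-manifold $M$. Every genus $g$ Heegaard splitting of $M$ is isotopic to an amalgamation along $T$ after at most $2g-1$ stabilizations.
\end{theorem}

The method applies to other surfaces as well.

\begin{theorem}\label{general}
Let $F$ be a mutually separating incompressible surface in a closed, orientable, irreducible 3-manifold $M$. Every genus $g$ Heegaard splitting of $M$ is isotopic to an amalgamation along $F$ after at most
\begin{enumerate}
\item[(a)] $2g-1+2t$ stabilizations, if $F$ is a union of $t$ tori;
\item[(b)] $2g-2+24(h-1)$ stabilizations, if $F$ is connected of genus $h\ge 2$.
\end{enumerate}
\end{theorem}

In neither part can the coefficient of $g$ be improved.

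\begin{theorem}\label{sharp}
For every $g\ge 8$ there are examples as in Theorem~\ref{general}(a), with $t=2$, that require at least $2g-7$ stabilizations. There are also examples as in Theorem~\ref{general}(b), with $h=2$, that require at least $2g-17$ stabilizations and satisfy $g(N_0)+g(N_1)\ge 3g-15$.
\end{theorem}

This determines the best coefficient in the inequalities of Johannson and Schultens.

\begin{corollary}\label{genus}
If a connected incompressible surface of genus $h\ge1$ separates a closed, orientable, irreducible 3-manifold $M$ into $N_0$ and $N_1$, then
\[ g(N_0)+g(N_1)\le 3g(M)+25(h-1). \]
The coefficient $3$ cannot be lowered, even if the last term is replaced by an arbitrary function of $h$.
\end{corollary}

We also obtain a bound for Dehn twists. It improves the bound $4g-4$ of \cite{DT1} and, in this situation, the bound $\frac52g-1$ that follows from the preprint \cite{J2}.

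\begin{corollary}\label{twist}
Two genus $g$ Heegaard splittings of a closed orientable 3-manifold that differ by a power of a Dehn twist along a separating incompressible torus are isotopic after at most $2g-1$ stabilizations.
\end{corollary}

One case is not settled here. For a single torus the optimal bound lies between $g$ and $2g-1$, and we do not determine it. Nor do we claim that the additive constants are optimal.

The proof collects all the annuli cut out by $F$ and the splitting into a Seifert fibered submanifold. Stabilizations are needed at certain tangencies of its boundary, and there are at most two of these for each 1-handle. Inside the submanifold the problem becomes one about Morse functions on the base surface. Our starting position is the one used in \cite{SS,Sc2}, and our count is a variant of the count of annuli in \cite{SS}. The basic move is a Morse-theoretic form of the tubing in \cite{DT1}. The examples elaborate the construction in \cite{SW}.

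\section{Definitions}

Throughout, $M$ is a closed, connected, orientable 3-manifold. Surfaces in $M$ are orientable, and an incompressible surface has no sphere components. If $M$ contains a closed incompressible surface, then its Heegaard splittings have genus at least $2$.

\begin{definition}
A closed surface $F\subset M$ is \emph{mutually separating} if $M=N_0\cup_FN_1$, where each component of $F$ has $N_0$ on one side and $N_1$ on the other. Split each component of $N_0$ and of $N_1$ into a handlebody and a compression body. The Heegaard splitting of $M$ obtained from these by the construction of \cite{Sc1} is an \emph{amalgamation along $F$}.
\end{definition}

If the splittings of the components have genera $g_j$, then the amalgamation has genus
\begin{equation}\label{formula}
1+\tfrac12\chi(F)+\sum_j(g_j-1).
\end{equation}
A stabilization of an amalgamation along $F$ is again one.

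We use untelescoping in the following form; see \cite{ST,Sc1} and \cite[Section 1]{Sc2}.

\begin{theorem}\label{untel}
Let \hs\ be an unstabilized Heegaard splitting of an irreducible manifold $M$ containing a closed incompressible surface $F$. Then \hs\ is the amalgamation of a strongly irreducible generalized Heegaard splitting. If $\Sigma$ is the union of its thick and thin surfaces, then $F$ can be isotoped to meet $\Sigma$ in curves essential in both surfaces.
\end{theorem}

After discarding product regions, $\Sigma$ cuts $M$ into connected compression bodies, none of them a ball or a product. Each thick surface is $\partial_+$ of one \emph{lower} and one \emph{upper} compression body, and has genus at least $2$.

\begin{definition}
A smooth function $f\colon M\to\mathbb R$ is \emph{admissible} if its critical set consists of nondegenerate points and of circles with the local model $c\pm w_1^2\pm w_2^2$ on $D^2\times S^1$. A \emph{deformation} is a path of admissible functions.
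\end{definition}

Perturb $f$ so that each critical circle of transverse index $i$ is replaced by two points, of indices $i$ and $i+1$. For a generic gradient-like field, the descending manifolds of index at most $1$ form the spine of a Heegaard splitting $H(f)$. We use the following standard facts \cite{J1,Lau}.
\begin{enumerate}
\item Up to isotopy, $H(f)$ depends only on $f$ and is unchanged by deformations. Its genus is $1+c_1-c_0$, where $c_i$ counts the points of index $i$.
\item The birth of a pair of points of indices $1$ and $2$ stabilizes $H(f)$ once. Births of other pairs of points do not change it.
\item $H(f)$ is the amalgamation of the splittings that $f$ induces between any chosen regular levels. In particular, the amalgamations along $F$ are, up to isotopy, the splittings $H(f)$ for which $F$ is a regular level set.
\end{enumerate}
By (2), the birth of a circle of extrema together with a circle of saddles also stabilizes $H(f)$ once. From now on \emph{birth} means one of these two stabilizing births, and \emph{death} means the reverse.

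\begin{definition}
A sequence of deformations, births and deaths has \emph{cost at most $e$} if the number of births never exceeds the number of deaths by more than $e$.
\end{definition}

If such a sequence leads from $f$ to $f'$, then $H(f)$ stabilized $e$ times is isotopic to $H(f')$ or to a stabilization of it.

\section{Amalgamations}

Let $G$ be a co-oriented surface that misses the critical set of $f$.

\begin{definition}
A \emph{tangency} of $G$ is a component of the critical set of $f|_G$. It is \emph{positive} if $f$ increases there in the direction of the co-orientation, and \emph{negative} otherwise. A \emph{cup} is a nondegenerate circle of minima of $f|_G$, and a \emph{cap} is a nondegenerate circle of maxima.
\end{definition}

\begin{lemma}\label{flip}
A negative isolated saddle, cup or cap can be made positive by one birth, which is supported near it and does not change $f|_G$. For a cap, the birth creates a circle of saddles on the negative side of $G$ and a circle of maxima on the positive side.
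\end{lemma}

\begin{proof}
Choose coordinates with $G=\{y=0\}$, with $y$ increasing in the direction of the co-orientation, and with $f=c+Q(w)-y$. For a saddle, $Q$ is a nondegenerate quadratic form in two variables. For a cup or cap, $Q=\pm w^2$ and the third coordinate runs around the circle.

Let $\eta(w)$ be a bump function equal to $1$ near $0$. Let $\omega(y)$ be an odd function of small support whose derivative is positive on just one interval, where it has a single critical point, a nondegenerate maximum $\omega'(0)>1$. If $|\omega|$ is small enough, the critical points of $f+s\eta\omega$ in this chart are given by $w=0$ and $s\omega'(y)=1$. As $s$ goes from $0$ to $1$ there is one birth, with the stated effect.
\end{proof}

\begin{lemma}\label{lower}
Let $G=\partial N$ be co-oriented out of $N\subset M$, and suppose that all its tangencies are positive. Let $\beta$ equal $1$ on $N$ and decrease to $0$ across a thin collar outside $N$. Then $f-\lambda\beta$, for $\lambda\ge0$, is a deformation. For large $\lambda$ it has a regular level set that lies in the collar and is parallel to $G$.
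\end{lemma}

\begin{proof}
Let $y$ be the collar coordinate. At no point of $G$ is $df$ a nonpositive multiple of $dy$. So a thin collar carries a vector field $\xi$ with $\xi f>0$ and $\xi y>0$. The function $f-\lambda\beta$ increases along $\xi$, so it acquires no new critical points. For $\lambda>\max f-\min f$, a suitable level set lies in the collar and meets each trajectory of $\xi$ once.
\end{proof}

Together these give the following criterion.

\begin{lemma}\label{amalg}
Let $F$ be mutually separating and co-oriented out of $N_0$. If $F$ has $k$ negative tangencies, each an isolated saddle, a cup or a cap, then $H(f)$ is an amalgamation along $F$ after $k$ stabilizations.\qed
\end{lemma}

\section{Annuli in compression bodies}

In this section we construct a function adapted to $F$ and to a Seifert fibered submanifold. A surface in a Seifert fibered space is \emph{vertical} if it is a union of fibers.

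\begin{lemma}\label{peel}
Let $C$ be a compression body, possibly disconnected, with no ball components. Let $Z\subset C$ be a Seifert fibered submanifold whose fibers are essential in $C$ and which meets $\partial C$ in vertical annuli and tori. Let $G$ be a properly embedded $\pi_1$-injective surface without disk components, consisting of the frontier of $Z$ and of components disjoint from $Z$. Suppose that each component of $G$ meets $\partial_+C$ or is a torus parallel to a component of $\partial_-C$.

Then there is an admissible $f\colon C\to[0,1]$, with $f^{-1}(0)=\partial_-C$ and $f^{-1}(1)=\partial_+C$, that has the following properties.
\begin{enumerate}
\item Near $Z$, $f$ is constant on fibers. Its critical set consists of circles of minima in $Z$, which include the exceptional fibers, and of points of index $0$ and $1$ outside $Z$.
\item The closed components of $G$ are level. The tangencies of any other component $G'$ are $-\chi(G')$ saddles and at most $1-\chi(G')$ cups.
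\item Each 0-handle receives a 1-handle with both feet on it before it is joined to anything else.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct first on $-\chi(G)$, and then on the number of annuli of $G$ that are not spanning.

Suppose that $G$ consists of spanning annuli and tori. Then $C$ has a complete disk system missing $G$, and $\partial_-C\times I$ has a product structure in which the annuli are products and the tori are level. Each piece of $C$ cut along $G$ is a product with 1-handles attached to its top, or else a handlebody component of $C$. A piece of $Z$ has Euler characteristic zero, so it is $\mathrm{annulus}\times I$, $T^2\times I$, or a solid torus component of $C$. In the first two cases choose the product structure to respect the fibers. In the last let the core fiber be the only critical set. On the other pieces use the evident handle structure, with one 0-handle in each handlebody.

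Otherwise some component of $G$ has a boundary compressing disk $D$ meeting $\partial C$ in $\partial_+C$; see \cite[Section 2]{Sc2}. By an outermost arc argument, the interior of $D$ misses $G$. If this component is not an annulus, then $D$ misses $Z$. Remove a collar of $\partial_+C$ that contains $D$, and in which $G$ is a product except for one saddle. Then apply induction.

Suppose that the component is an annulus $A$. If $D\subset Z$, then the component $U$ of $Z$ containing $D$ has a disk meeting a fiber once. So $U$ is a trivially fibered solid torus. As $\partial D$ meets every vertical annulus of $\partial U$, this solid torus is a parallelism between $A$ and an annulus in $\partial_+C$.

If $D\not\subset Z$, then a neighborhood $U$ of $A\cup D$, taken on the side of $D$, is a solid torus cut off by $A$ and a disk $D'$. If $D'$ cuts off a ball from $C$, add that ball to $U$. If not, cut $C$ along $D'$; regluing will contribute a point of index $1$.

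In each case $A$ is now boundary parallel through $U$. Remove a collar of the positive boundary that contains $U$, and in which $A$ has a single cup and the rest of $G$ is a product. The fibers near $Z$ can be taken level in this collar. What remains satisfies the hypotheses and has one nonspanning annulus fewer, so induction applies.

A component $G'$ is cut $-\chi(G')$ times and so yields at most $1-\chi(G')$ annuli. This gives (2).
\end{proof}

\begin{proposition}\label{normal}
Let $M$, $F$ and $g$ be as in Theorem~\ref{general}, and put $x=-\chi(F)$. Suppose that the splitting \hs\ is unstabilized and is not an amalgamation along $F$. After an isotopy of $F$, there are an admissible $f$ with $H(f)=V\cup_SW$, a Seifert fibered submanifold $p\colon X\to B$, and a decomposition $\overline{M-X}=Y\sqcup E$ with the following properties.
\begin{enumerate}
\item Near $X$ we have $f=\phi\circ p$. The critical points of $\phi$ are interior extrema, and they include the images of the exceptional fibers.
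\item Each component of $E$, called a \emph{connector}, is a product $T^2\times I$ disjoint from $F$, on which $f$ is the projection to an interval. The tangencies of $\partial Y$ are cups and caps disjoint from $F$.
\item $F\cap X=p^{-1}(\tau)$ for a 1-manifold $\tau$ meeting every component of $B$. If $x=0$, then $F\subset X$. If $x>0$, then $\tau$ consists of at most $3x/2$ arcs, and $F$ has no tangencies along $\partial X$ and at most $3x$ outside $X$, each a saddle, cup or cap.
\item Co-orient $\partial Y$ out of $Y$. Let $u(f)$ be the number of negative cups of $\partial Y$, and let $m(f)$ be the number of isolated local minima of $f$. Then
\[u(f)+m(f)\le 2g-2+3x,\]
and the same inequality holds for $-f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Sigma$ as in Theorem~\ref{untel}, with $|F\cap\Sigma|$ minimal among essential intersections. Let $C$ be one of the compression bodies. A component of $F\cap C$ with nonempty boundary meets $\partial_+C$, since otherwise it is parallel into $\partial_-C$ and $|F\cap\Sigma|$ can be reduced. A closed component is parallel to a thin surface. This cannot happen when $x>0$, because Lemma~\ref{lower} would make \hs\ an amalgamation along $F$.

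Call a component of $F$ cut along $\Sigma$ \emph{large} if its Euler characteristic is negative. The large components have at most $3x$ boundary curves in all.

\smallskip
\emph{The submanifold $X$.} Take the annuli and tori among the components of $F\cap C$. Add every annulus of $\partial C$ cut along $F$ both of whose boundary curves lie on these components. Let $X_C$ be a regular neighborhood of the union in $C$. It is a circle bundle in which all these surfaces are vertical, and its fibers are essential in $M$. By construction:
\begin{itemize}
\item[$(*)$] every annulus component of $\partial C-X_C$ contains a boundary curve of a large component of $F\cap C$.
\end{itemize}
No annulus in the frontier of $X_C$ has both ends on $\partial_-C$. Indeed, such an annulus cuts off a solid torus disjoint from $\partial_+C$. This solid torus contains no component of $F\cap C$, hence none of $X_C$, contrary to $(*)$.

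A torus in the frontier that is compressible in $C$ contains an essential fiber. So it bounds a solid torus, whose interior misses $F$ and $X_C$. Add this solid torus to $X_C$ and extend the Seifert fibration over it. Every other frontier torus is parallel to a thin torus. If a component of $C-X_C$ is a product between a frontier torus and a thin torus, add it to $X_C$, and add a collar of the thin torus on its other side as well. Do this for one such component at a time.

Now let $X=\bigcup X_C$. Let $E$ consist of the complementary products that lie between two frontier tori in a single $C$, and let $Y$ be the rest of $\overline{M-X}$. Each frontier torus in $\partial Y\cap C$ has $Y$ on the side facing $\partial_+C$.

Along $\Sigma$, the pieces $X_C$ on the two sides match except on certain annuli and tori. These become part of $\partial Y$, and we call them \emph{flats}. Each flat contains a boundary curve of a large component, so there are at most $3x$ flats. The surface $F\cap X$ is the union of the components that are not large. When $x>0$ these join up into at most $3x/2$ annuli.

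\smallskip
\emph{The function $f$.} Apply Lemma~\ref{peel} to each $C$, with $Z=X_C$ and with $G$ the union of the frontier of $X_C$ and the large components in $C$. Turn the functions on the upper compression bodies upside down, and stack them all in the order of the generalized splitting. The resulting $f$ has $H(f)=V\cup_SW$. A large component $G'$ has at most $1-2\chi(G')\le-3\chi(G')$ tangencies.

Tilt the level parts of $\partial Y$ slightly, keeping them vertical. A level torus then has one cup and one cap, of the same sign, and a flat annulus has at most one tangency. We can keep these tangencies off $F$. This proves (1)--(3).

\smallskip
\emph{The count.} The flats contribute at most $3x$ negative cups. Every other negative cup comes from a lower compression body $C$, either from a frontier annulus or from a frontier torus.

Let $P$ be a component of $Y\cap C$, before tilting. Suppose that it accounts for $u_P$ negative cups, $m_P$ points of index $0$ and $m_P+n_P$ points of index $1$. Put $\epsilon_P=1$ if $P$ meets $\partial_-C$, and $\epsilon_P=0$ otherwise. Critical circles contribute nothing to $c_1-c_0$, so
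\[\sum_P n_P=g-1.\]

The sublevel sets of $f|_P$ show that $P$ is built by attaching $m_P+n_P$ 1-handles to the following pieces:
\begin{itemize}
\item a collar of $P\cap\partial_-C$;
\item $u_P$ solid tori or copies of $T^2\times I$;
\item $m_P$ balls.
\end{itemize}
Positive cups do not change the topology of the sublevel sets. By Lemma~\ref{peel}(3), at least $m_P$ of the 1-handles do not join different components. Since $P$ is connected,
\[1\le u_P+m_P+\epsilon_P\le n_P+1 .\]
Hence $n_P\ge0$, and $u_P+m_P\le 2n_P$ whenever $n_P\ge1$.

Suppose that $n_P=0$ and $u_P+m_P=1$. Then $P$ misses $\partial_-C$ and is a solid torus or $T^2\times I$. So $P$ contains no large component, and each component of $P\cap\partial_+C$ is an annulus or a torus. Annuli are excluded by $(*)$, and $\partial_+C$ is not a torus. Thus $P$ is bounded by frontier tori alone. But such solid tori were added to $X$, and such products belong to $E$.

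Therefore $u_P+m_P\le2n_P$ for every $P$, and summing gives (4). The argument for $-f$ uses the upper compression bodies.
\end{proof}

\section{Functions on the base surface}

Deformations, births and deaths of $\phi$ in the interior of $B$ lift to $f$. We keep the interior extrema at fixed points of $B$ and in standard form. When convenient, we turn an interior extremum into a level boundary circle by deleting a small disk around it. The rearrangement and cancellation of critical points used below are those of \cite[Sections 4 and 5]{Mil}.

\begin{definition}
A \emph{sink} of $\phi$ is an interior local maximum, or a level boundary circle across which $\phi$ increases outward. A \emph{source} is a sink of $-\phi$. Interior extrema are called \emph{free}. A level boundary circle is \emph{free} if the component of $\overline{M-X}$ behind it is attached along sources only, or along sinks only.
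\end{definition}

The height of a free circle is unconstrained, because the component behind it can be shifted as a whole and its collars stretched. The two circles of a connector are not free. One is a sink, the other is a source, and the sink must stay lower than the source.

We say that a sink $v$ is a \emph{hill} if there is a saddle just below the height of $v$, with one ascending arc ending at $v$ and the other passing above that height. After capping off $v$ if it is a circle, such a pair can be cancelled. A \emph{pit} is a hill of $-\phi$.

\begin{lemma}\label{hill}
Let $K$ be a component of $B$ over which $\partial Y$ has no negative cups. Let $r$ and $v$ be distinct sinks in $K$, with $r$ free. Then a deformation of $\phi$ makes $v$ a hill. The deformation is supported near $r$ and near finitely many interior arcs, which can be chosen to miss a given regular point and the other sources and sinks.
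\end{lemma}

\begin{proof}
Raise $r$ above everything else. Consider the superlevel sets of $\phi|_K$ as the level decreases. Components are created at sinks, and at the boundary points that correspond to negative caps. Call all of these \emph{vertices}. Components can merge only at saddles and at negative cups, and there are no negative cups.

Choose a generic gradient-like field that points into $K$ along the boundary, except near the vertices. The two ascending arcs of each saddle form an edge between vertices. The resulting graph is connected, because $K$ is connected.

Take a shortest path from $r$ to $v$. Its first edge passes through a saddle $q$ and ends at a vertex $w$. Raise $q$ to just below $w$, by a deformation supported near its ascending arcs. If $w=v$, we are done.

Otherwise consider a level just below $q$. The points of this level that flow to $w$ form one or two arcs, each ending on a descending arc of $q$. Just beyond these ends lie points that flow to $r$. Change the vector field slightly below $q$ by sliding along these arcs, so that all other edges that ended at $w$ now end at $r$. The path from $r$ to $v$ has become shorter, and induction finishes the proof.
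\end{proof}

When $\partial K$ is level, the lemma also applies to $-\phi$. The same is true of the next lemma, which will eliminate the connectors.

\begin{lemma}\label{swallow}
Suppose that $\partial K$ is level. Let $v\subset\partial K$ be the sink of a connector, and let $\alpha$ be an arc from a free source $s$ to $v$ that misses the other sources and sinks. Suppose that $K$ contains a free sink and a free source $s'\neq s$. Then $f$ can be deformed so that a regular neighborhood $L$ of $s\cup\alpha\cup v$ is a component of a sublevel set of $\phi$.
\end{lemma}

\begin{proof}
Use the free sink to make $v$ a hill. Cap off $v$ and cancel it, leaving a marked regular point $z$. Next use $s'$ to make $s$ a pit, by a deformation that is constant near $z$. Cancel $s$ in the same way, leaving a marked regular point $z'$. Let $\bar\phi$ be the resulting function. These cancellations are only a description of $\phi$: after a deformation, $\phi$ is obtained from $\bar\phi$ by inserting a small hill at $z$ and a small pit at $z'$.

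Since $s$ is free, the point at which the pit is inserted can be moved along any path of regular points. Pulled back by the ambient isotopy that drags this point, the motion gives a deformation of $\phi$ that keeps the heights of all connectors. Perturb $\alpha$ to consist of regular points and to arrive at $z$ from below. Move the pit along $\alpha$ until it lies directly below the hill.

The two descending arcs of the saddle of the hill pass on either side of $v$. Adjust the gradient-like field so that both end at $s$. They now form a loop that encloses $v$ and nothing else. Lower $s$, then this saddle, and then $v$, until all three are below the saddle of the pit. Lowering $v$ only stretches the connector. A sublevel set now has a component containing exactly these three, and that component is isotopic to $L$. Pulling back by the isotopy makes it equal to $L$.
\end{proof}

After this deformation we remove $L$ from $B$. The connector is absorbed into a component of $\overline{M-X}$ that is attached along sources only. The new boundary circle is a free source, which takes the place of $s$.

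Finally, we use the following theorem of Matveev and Sharko, as stated in \cite[Main Theorem]{Mak}.

\begin{theorem}\label{connected}
Let $K$ be a compact connected surface, orientable or not. Consider the real Morse functions on $K$ that are constant on each boundary circle and have no critical points there. Two of them are joined by a path of such functions if they have the same number of critical points of each index, and the same sources and sinks among the boundary circles.
\end{theorem}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{general}}\label{proof}

The bounds increase with $g$, so we may assume that the splitting is unstabilized and is not already an amalgamation along $F$. Apply Proposition~\ref{normal} and put $u=u(f)$. Call the components of $B$ cut along $\tau$ \emph{regions}, and let $\rho$ be their number. Every region borders a component of $\tau$. So $\rho\le2t$ in case (a), and $\rho\le3x$ in case (b).

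\smallskip
\emph{Step 1.} Make the negative cups of $\partial Y$ positive by Lemma~\ref{flip}. This takes $u$ births.

\smallskip
\emph{Step 2.} In each region create one extremum of $\phi$ by a birth, and call it the \emph{anchor} of the region. The anchor is a minimum if we are in case (a) and the region lies in $N_0$. Otherwise it is a maximum. This takes $\rho$ births, and every component of $B$ now has a free sink.

\smallskip
\emph{Step 3.} Make a negative cap of $\partial Y$ positive by Lemma~\ref{flip}. This creates a maximum of $\phi$. By Lemma~\ref{hill}, the new maximum can be made a hill and then cancelled, without changing $f$ near $\partial Y$. Repeat for each negative cap in turn. At most one extra birth is outstanding at any time.

\smallskip
\emph{Step 4.} All tangencies of $\partial Y$ are now positive. Apply Lemma~\ref{lower} to $Y$, with $\beta$ and $\xi$ invariant along the fibers. Enlarge $Y$ up to the resulting level set. The circles of $p(\partial Y)$ are now free sources, and every component of $B$ has a free source.

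In case (b), isotope $\tau$, fixing its endpoints, so that it crosses the collar along trajectories of $\xi$. Rounding the corner at an endpoint gives $F$ at most one new cup. Steps 1 and 3 did not change $f$ near $F\cap Y$. So $F$ has at most $3x+3x$ tangencies in the enlarged $Y$.

\smallskip
\emph{Step 5.} Consider a connector. If we are in case (a) and it lies in $N_0$, then its sink lies in a region whose anchor is a source. Otherwise its source lies in a region whose anchor is a sink. In either case, join this circle to the anchor by an arc in the region.

Create by a birth a \emph{spare} extremum of the same type as the anchor, in the same component of $B$. Apply Lemma~\ref{swallow} to $\phi$ or to $-\phi$, with the spare as $s'$. Let the new boundary circle be the anchor, and cancel the spare by Lemma~\ref{hill}. Repeat until no connectors remain. Again at most one extra birth is outstanding at any time.

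\smallskip
\emph{Step 6.} All sources and sinks are now free. Regard them all as boundary circles. By Theorem~\ref{connected}, we can deform $\phi$ to any Morse function with the same sources and sinks and no interior extrema; the number of saddles is fixed by the Euler characteristic. The deformation extends to $f$. Such a function exists on any connected surface that has at least one source and one sink, so we can choose it region by region.

In case (a), every region in $N_0$ contains a source and every region in $N_1$ contains a sink. So we may choose $\phi$ with $\tau$ as a regular level and with the regions in $N_0$ below it. Then $F$ has no negative tangencies, and $H(f)$ is an amalgamation along $F$ by Lemma~\ref{amalg}. The total cost is at most
\[u+\rho+1\le 2g-1+2t .\]

In case (b), first define $\phi$ near $p(\partial Y)\cup\tau$, keeping it unchanged along $p(\partial Y)$, so that each arc of $\tau$ consists of a saddle and its two descending arcs. What remains of each region has a source and a sink, so $\phi$ extends over it. Near one of these saddles $\phi=c+w_2^2-w_1^2$, with $\tau=\{w_2=0\}$. Push the arc slightly off the saddle, toward the side of $N_1$. It then has a single tangency, which is positive. Hence $F$ has at most $6x$ negative tangencies. By Lemma~\ref{amalg}, the total cost is at most
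\[u+\rho+6x\le 2g-2+12x=2g-2+24(h-1). \qed\]

\subsection{Proof of Theorem~\ref{torus}}

Suppose first that $M$ is irreducible, and follow Section~\ref{proof} with $F=T$. Now $B$ is connected and there are two regions. If $Y=\emptyset$, then $u=0$ and the cost is at most $3\le2g-1$.

If $Y\ne\emptyset$, name the sides so that $Y$ meets $N_0$. The anchor in $N_0$ is not used before Step 5, and by then a circle of $p(\partial Y)$ can serve as that anchor. So Step 2 needs only one birth, and the cost is at most $u+2$. We are done if $u(f)\le2g-3$. We are also done if $u(-f)\le 2g-3$, since replacing $f$ by $-f$ only interchanges the handlebodies.

In the remaining case Proposition~\ref{normal}(4) gives
\[u(f)=u(-f)=2g-2,\qquad m(f)=m(-f)=0 .\]
The absolute minimum and maximum of $f$ are then circles in $X$, so $\phi$ has an interior minimum and an interior maximum from the start. Use this maximum to perform Step 3 before Step 2. Use these two extrema in place of the spares in Step 5, without cancelling them. The cost is at most $u+1=2g-1$.

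\smallskip
Now let $M$ be arbitrary. Write $N_i=N_i'\mathbin{\#}R_i$, with $N_i'$ irreducible and $R_i$ closed. Then $M'=N_0'\cup_TN_1'$ is irreducible. The strong Haken theorem \cite{Sch} says that a Heegaard surface can be isotoped to meet each of a given family of disjoint essential spheres in a single circle. So our splitting is the connected sum of a splitting of $M'$, of genus at most $g$, with splittings of $R_0$ and $R_1$. The sums are taken in balls $O_i\subset N_i'$.

After at most $2g-1$ stabilizations, the splitting of $M'$ is isotopic to an amalgamation along $T$, with splitting surface $A$. Position $A$ so that it meets each $O_i$ in the equatorial disk, with the same sides as before, and so that this disk belongs to the splitting surface of $N_i'$. Summing $A$ with the splittings of the $R_i$ then gives an amalgamation along $T$ in $M$.

It remains to see that the isotopy can be taken to fix the two balls. The isotopy defines a path of embeddings of $O_0\sqcup O_1$ in $M'$, whose ends lie in the subspace of embeddings that meet $A$ equatorially with the given sides. This subspace is connected. Its fundamental group surjects onto that of the whole embedding space, because the latter is generated by moving the balls around loops of $M'$ and by rotating them, and $\pi_1(A)\to\pi_1(M')$ is onto. So the path is homotopic into the subspace, relative to its ends. Isotopy extension now gives the required isotopy. \qed

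\subsection{Heegaard genus and Dehn twisting}

\begin{proof}[Proof of Corollary~\ref{genus}]
Stabilize a minimal genus splitting $2g(M)-1+24(h-1)$ times. By Theorems~\ref{torus} and~\ref{general}, the result is an amalgamation along $F$. By \eqref{formula}, its genus is at least $g(N_0)+g(N_1)-h$. This gives the inequality. The last assertion follows from Theorem~\ref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{twist}]
After $2g-1$ stabilizations the first splitting is $H(f)$, where $f$ is the projection to $I$ on a neighborhood $T\times I$ of the torus. A power $\psi$ of a Dehn twist along $T$ preserves each $T\times\{s\}$ and is the identity elsewhere. So $f\circ\psi^{-1}=f$, and $\psi(H(f))$ is isotopic to $H(f)$.
\end{proof}

\section{Examples requiring many stabilizations}

In this section we prove Theorem~\ref{sharp}. Fix an even integer $m\ge4$.

\subsection{Two tori}

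Let $J\subset S^3$ be the Montesinos knot formed from $m$ rational tangles with fractions $\frac13,\frac23,\dots,\frac23$, and let $c$ be its axis. Thus $m$ disks bounded by $c$, each meeting $J$ twice, cut $S^3-c$ into the tangles. The strands of each tangle run from one disk to the next, and exactly one tangle interchanges them. Hence $J$ is indeed a knot, and its linking number with $c$ is $\pm2$. The exterior $N_0$ of $J\cup c$ is therefore irreducible, with incompressible boundary $T_J\cup T_c$.

The disks give $m$ pairs of pants, which cut $N_0$ into handlebodies $P_1,\dots,P_m$. They cut $T_c$ into annuli $c_1,\dots,c_m$ and $T_J$ into annuli $a_1,\dots,a_{2m}$, indexed cyclically, so that $P_i$ contains $c_i$, $a_i$ and $a_{m+i}$. Because the tangles are rational, $P_i$ is a boundary connected sum of $a_i\times I$ and $a_{m+i}\times I$.

Take an annulus, and divide its two boundary circles into intervals with the same names $c_i$ and $a_j$, running in parallel directions. Draw the following disjoint arcs:
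\begin{itemize}
\item for $1\le i\le m$, an arc from $c_i\cap c_{i+1}$ to $a_{i-2}\cap a_{i-1}$;
\item for $j=m,m+2,\dots,2m-2$, an arc that cuts off $a_j$.
\end{itemize}
These arcs cut the annulus into disks of three kinds. For each $2\le i\le m$ there is a rectangle between $c_i$ and $a_{i-2}$. There are $m/2$ half-disks. One further disk meets $c_1$ and $a_{m-1},a_{m+1},\dots,a_{2m-1}$.

Put a cone point of order $2$ in the last disk, in the rectangle at $c_2$, and in each half-disk. Let $N_1$ be an orientable Seifert fibered space over this orbifold. Glue $N_1$ to $N_0$, matching annuli with the same name, to obtain an orientable manifold $M$. Then $M$ is irreducible, and $T_J\cup T_c$ is incompressible and mutually separating.

The intervals on each disk have indices of a single parity. Let $V$ be the union of the odd $P_i$ and the solid tori over the odd disks, and let $W$ be the union of the even ones. Transfer a neighborhood of a spanning arc of $c_1$ from $V$ to $W$. Likewise transfer a neighborhood of a spanning arc of $c_2$ from $W$ to $V$.

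\begin{lemma}
\hs\ is a Heegaard splitting of genus $m/2+3$.
\end{lemma}

\begin{proof}
Build $V$ and $W$ starting from the solid tori over the disks with cone points. Attach $P_m,P_{m-1},\dots,P_1$ in this order, each along $a_i$ and $a_{m+i}$. For $i\ge3$, follow $P_i$ by the solid torus over the rectangle at $c_i$, which is just a collar of $c_i$. When $P_i$ is attached, both $a_i$ and $a_{m+i}$ lie on what has already been built. So attaching $P_i$ amounts to attaching a 1-handle.

The remaining gluings, along what is left of $c_1$ and $c_2$, are along disks. The two transferred neighborhoods are 1-handles. Hence $V$ and $W$ are unions of handlebodies, and they are connected because $M$ is. Their common boundary consists of $m$ pairs of pants, some annuli and two tubes, so $\chi(S)=-m-4$.
\end{proof}

\begin{lemma}\label{rank}
The group $\pi_1(N_0)$ has rank at least $m$, and $\pi_1(N_1)$ has rank at least $m/2+3$.
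\end{lemma}

\begin{proof}
The first bound is known (compare \cite{LM}), and we recall the argument. The double cover of $S^3$ branched over $J$ is Seifert fibered with $m$ exceptional fibers of order $3$. So its first homology surjects onto $(\mathbb Z/3)^{m-1}$. The covering involution acts on this homology by $-1$. Hence $\pi_1(S^3-J)$, and with it $\pi_1(N_0)$, surjects onto $(\mathbb Z/3)^{m-1}\rtimes\mathbb Z/2$, where $\mathbb Z/2$ acts by inversion.

A generating set of this group contains an element outside $(\mathbb Z/3)^{m-1}$. Multiplying by it, we can move the other generators into $(\mathbb Z/3)^{m-1}$, which they must then span. So $m$ generators are needed.

For the second bound, the orbifold group of the base of $N_1$ surjects onto $(\mathbb Z/2)^{m/2+3}$.
\end{proof}

Put $g=m/2+3$. By \eqref{formula} and Lemma~\ref{rank}, every amalgamation along $T_J\cup T_c$ has genus at least
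\[m+(m/2+3)-1=3g-7 .\]
This proves the first assertion of Theorem~\ref{sharp}.

\subsection{A surface of genus two}

Define a simple closed curve $k\subset S$ as follows. It runs through the pair of pants between $P_m$ and $P_1$, from $T_c$ to $a_{2m}\cap a_1$. It continues through a vertical annulus of $N_1$ to $c_2\cap c_3$. It then closes up along the two tubes. After a small isotopy, $k$ meets each of $T_J$ and $T_c$ once.

Tie a trefoil into each of the arcs $k\cap N_i$, obtaining a knot $k'$. Let $N_i'$ be the exterior of $k'\cap N_i$ in $N_i$. Glue $N_0'$ to $N_1'$ along the punctured tori as before, and also along the two new annuli. The result $M'$ is obtained from $M$ by Dehn surgery on $k'$. It is separated by the genus two surface $F=\partial N_0'=\partial N_1'$.

Since a trefoil lies on a Heegaard torus of $S^3$, the knot $k'$ lies on $S$ stabilized twice. After one more stabilization it is a core of one handlebody. Hence $M'$ has a Heegaard splitting of genus $g=m/2+6$.

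\begin{lemma}
The surface $F$ is incompressible, and $M'$ is irreducible.
\end{lemma}

\begin{proof}
The manifold $N_i'$ is the union of the exterior $Q$ of $k\cap N_i$ and a trefoil exterior, glued along a meridional annulus $A$. Since $N_i$ is irreducible, so are $Q$ and $N_i'$. For the same reason no sphere in $N_i$ meets the arc exactly once. It follows that $A$ and the two punctured tori are incompressible in $Q$.

A compressing disk for $F$ in $N_i'$ must therefore meet $A$, and we may assume that it meets $A$ in spanning arcs only. An outermost arc cuts off a disk, in $Q$ or in the trefoil exterior, whose boundary crosses the core of $A$ once. This is impossible, because the core of $A$ separates $\partial Q$ and the trefoil exterior has incompressible boundary. So $F$ is incompressible, and therefore $M'$ is irreducible.
\end{proof}

The group $\pi_1(N_i')$ surjects onto $\pi_1(N_i)$. So Lemma~\ref{rank} gives
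\[g(N_0')+g(N_1')\ge 3m/2+3=3g-15 .\]
By \eqref{formula}, every amalgamation along $F$ has genus at least $3g-17$. As $m$ ranges over the even integers at least $4$, the genus $g$ takes every value at least $8$. This completes the proof of Theorem~\ref{sharp}.

\end{document}
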